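\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\h}{\mathscr H}
\newcommand{\E}{\mathscr E}
\newcommand{\cC}{\mathscr C}
\newcommand{\cR}{\mathcal R}
\newcommand{\dg}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\se}{\mathsf e}
\newcommand{\sq}{\mathsf q}
\newcommand{\OL}{{\rm OL}}
\newcommand{\ROL}{{\rm ROL}}
\newcommand{\rp}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
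\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Trace formulae of higher order and maximal classes]{Functions of dissipative operators under relatively Schatten class perturbations: trace formulae and maximal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a maximal dissipative operator and let $L+K$ be a dissipative operator with $K(L+\ri I)^{-1}\in\bS_n$, $n\ge2$. We prove a trace formula of order $n$ whose spectral shift function is integrable with the weight $(1+|t|)^{-n}$, and we show that this weight is sharp. We describe the maximal class of functions for which the formula holds: the divided differences $(y+\ri)^{n-1}f[\,\cdot\,,y,\dots,y]$ of order $n-1$ must be relatively operator Lipschitz uniformly in $y$. We also find the maximal class of bounded functions for the trace formulae of Koplienko and of Potapov, Skripka and Sukochev for self-adjoint operators.
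\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{\bf Introduction}

In \cite{AP} Aleksandrov and Peller considered a maximal dissipative operator $L$ and a dissipative operator $M=L+K$ such that $K(L+\ri I)^{-1}$ belongs to the trace class $\bS_1$. Their main theorem provides a function $\bxi$ with $\int|\bxi(t)|(1+|t|)^{-1}\rd t<\infty$ such that
$$
\trace\big(f(M)-f(L)\big)=\int_\R f'(t)\bxi(t)\,\rd t,\qquad f\in\ROL_{\rm A},
$$
and states that the class $\ROL_{\rm A}$ cannot be enlarged. Recall that $\ROL_{\rm A}$ consists of the functions $f\in H^\infty(\C_+)$ for which $(z+\ri)\frac{f(x)-f(z)}{x-z}$ is a Schur multiplier.

In this paper we prove a theorem of the same precision for every Schatten class $\bS_n$. Fix an integer $n\ge2$. If
$f(L+tK)=\sum_{k<n}t^kD_k+o(t^{n-1})$ in the weak operator topology as $t\to0+$, the {\it Taylor remainder} is
$$
\cR_n(f)\overset{\rm def}=f(M)-\sum_{k=0}^{n-1}D_k .
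$$
Thus $k!D_k$ is the $k$th derivative of $f(L+tK)$ at $0$ whenever that derivative exists. The trace formula of order $n$ reads
\begin{equation}\label{TF}
\trace\cR_n(f)=\int_\R f^{(n)}(t)\bxi(t)\,\rd t .
\end{equation}

We denote divided differences by $f[x_0,\dots,x_k]$ and write $y\rp k$ for a node $y$ repeated $k$ times. The Schur multiplier norm is denoted by $\|\cdot\|_\fM$.

\medskip
{\bf Definition.} Let $u(z)=z+\ri$. The space $W$ consists of the functions $f\in C^{n-1}(\R)$ with locally Lipschitz $f^{(n-1)}$ such that
$\|f\|_W=\max_{0\le k\le n}\|u^kf^{(k)}\|_{L^\infty}<\infty$. A function $f\in W$ belongs to $\ROL^{(n)}$ if
\begin{equation}\label{class}
\sup_{y\in\R}\Big\|(x,z)\mapsto u(y)^{n-1}u(z)\,f[x,y\rp{n-1},z]\Big\|_\fM<\infty ,
\end{equation}
where the value at $x=z=y$ is taken to be $0$. Put $\ROL^{(n)}_{\rm A}=\ROL^{(n)}\cap H^\infty(\C_+)$. The same definition with $u\equiv1$ gives the class $\OL^{(n)}$.
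\medskip

In the terminology of \cite{AP}, condition \eqref{class} says that the functions $u(y)^{n-1}f[\,\cdot\,,y\rp{n-1}]$ are relatively operator Lipschitz uniformly in $y$. For $n=1$ it is the condition of \cite{AP}.

Our main result (Theorems \ref{main}, \ref{max} and \ref{weight}) is the following. {\it If $K(L+\ri I)^{-1}\in\bS_n$, then there is a function $\bxi$ such that
\begin{equation}\label{wt}
\int_\R\frac{|\bxi(t)|}{(1+|t|)^n}\,\rd t<\infty
\end{equation}
and \eqref{TF} holds for all $f\in\ROL^{(n)}_{\rm A}$. The class $\ROL^{(n)}_{\rm A}$ is maximal, and the weight in \eqref{wt} is sharp.}

We also obtain the following results for self-adjoint operators.
\begin{itemize}
\item If $K(L+\ri I)^{-1}\in\bS_n$, then $\bxi$ in \eqref{wt} can be chosen real, and \eqref{TF} holds for all $f\in\ROL^{(n)}$. We make no maximality claim in this case.
\item A bounded function of class $C^{n-1}$ satisfies \eqref{TF} for all self-adjoint $L$ and all self-adjoint $K\in\bS_n$ if and only if it belongs to $\OL^{(n)}$.
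\item A compactly supported $f$ belongs to $\OL^{(n)}$ as soon as the modulus of continuity of $f^{(n)}$ is $O(1/\log\log\frac1t)$, and this rate is sharp (Theorem \ref{loglog}).
\end{itemize}

The main difficulty is to show that \eqref{class}, a condition on Schur multipliers of two variables, controls an $n$-linear operator integral with values in $\bS_1$. This is done in \S\,\ref{sv} and \S\,\ref{mult}.

\section{\bf Trace formulae of higher order}

For self-adjoint $L$ and $K$ with $K\in\bS_n$, formula \eqref{TF} with $\bxi\in L^1$ is due to Koplienko \cite{Ko} for $n=2$ and to Potapov, Skripka and Sukochev \cite{PSS} for $n\ge3$. It was extended to the Besov class $B^n_{\infty,1}$ in \cite{P1} and \cite{AP2}; see \cite{CLSS,CCGP1,CCGP2} for further sufficient conditions. It can fail for $n=2$ and $f\in C^2$ with bounded $f''$, see \cite{CLPST}. The maximal class for $n=1$ was found by Peller \cite{P2}. The corresponding problem for $n\ge2$ is recorded as open in \cite{CCGP2}.

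Relatively Schatten class perturbations of self-adjoint operators were studied in \cite{CS}. Van Nuland and Skripka \cite{NS} proved \eqref{TF} for bounded $K$, with $\bxi$ integrable with the weights $(1+|t|)^{-n-\varepsilon}$, $\varepsilon>0$. Unbounded $K$ are treated in \cite{CNP} and \cite{PrS}, under the assumption that the functions $(u^kf)^{(k)}$, $k\le n$, are Fourier transforms of measures. Such functions belong to $\ROL^{(n)}$ by \eqref{leib} below. For $n=1$ and the conditions $K(L+\ri I)^{-\alpha}\in\bS_1$, $0<\alpha<1$, the maximal class and the optimal weight were found in \cite{APZ}. Higher order formulae for contractions, and for dissipative operators along other paths, can be found in \cite{PSS2,CPS,CCGP1}.

We use several ideas from earlier work. The case $n=2$ of Theorem \ref{core} is the bilinear multiplier theorem of \cite{CLPST}. The elimination of variables by means of the multipliers $|x-z|^{\ri s}$ comes from \cite{PS,PSS}, and the expansion \eqref{leib} is used as in \cite{NS}. For self-adjoint operators, representations of the type \eqref{repr} appear in \cite{CLSS,CNP}. The projections in Lemma \ref{cuc} are those of Cuculescu \cite{Cu}.

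\section{\bf Dissipative operators and their perturbations}

Hilbert spaces are separable, and $\|\cdot\|_p$ is the norm of $\bS_p$. Unless stated otherwise, the constants in $\lesssim$ depend only on $n$ and on the exponents involved.

A maximal dissipative operator $L$ in $\h$ has a resolvent self-adjoint dilation $A$ in a larger space: $(L-\lambda I)^{-1}=P_\h(A-\lambda I)^{-1}|\h$ for $\im\lambda<0$. Its semi-spectral measure is $\E_L=P_\h E_A|\h$. The calculus $f(L)=\int f\,\rd\E_L$ is multiplicative on the functions in $H^\infty(\C_+)$ that are continuous on $\R$. See \cite{SNF} and \cite[\S\,2]{AP}.

We treat the cases $u(z)=z+\ri$ and $u\equiv1$ together, and write $\cC$ for $\ROL^{(n)}$ or $\OL^{(n)}$, respectively. A pair $\{L,M\}$ is {\it admissible} if $L$ is maximal dissipative, $M=L+K$ is dissipative with the same domain, and $C=Ku(L)^{-1}\in\bS_n$. In the {\it dissipative case} the {\it allowed} functions are those in $W\cap H^\infty(\C_+)$. In the {\it self-adjoint case} we assume that $L=L^*$ and that $K$ is symmetric, and all functions in $W$ are allowed.

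\begin{lem}\label{path}
For $0\le t\le1$, the operator $L_t=L+tK$ is maximal dissipative (self-adjoint in the self-adjoint case), and $C_t=Ku(L_t)^{-1}$ is continuous in $\bS_n$. Moreover, $\E_L(\{x\})C_1\E_M(\{x\})=0$ for all $x\in\R$.
\end{lem}

\begin{proof}
The operator $G=K(L+\ri I)^{-1}$ is compact, and $L_t+\ri I=(I+tG)(L+\ri I)$. Since $L_t$ is dissipative, $I+tG$ is injective and hence invertible. Thus $L_t$ is maximal and $K(L_t+\ri I)^{-1}=G(I+tG)^{-1}$. In the self-adjoint case the same argument applies to $L_t-\ri I$.

Passing to the dilation, we see that $Q_\delta=\ri\delta(M-(x-\ri\delta)I)^{-1}$ tends strongly to $\E_M(\{x\})$ as $\delta\to0+$. Since $\|(M-xI)Q_\delta\|\le2\delta$, the range of $\E_M(\{x\})$ lies in $\Ker(M-xI)$. Similarly, the range of $\E_L(\{x\})$ lies in $\Ker(L^*-xI)$. For $v$ and $w$ in these two kernels we have $C_1v=Kv/u(x)$ and $(Kv,w)=(Mv,w)-(v,L^*w)=0$.
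\end{proof}

We say that $f_j\to f$ {\it boundedly} if $f_j\to f$ pointwise and $\sup_j\|f_j\|_W<\infty$. In this case $f_j^{(k)}\to f^{(k)}$ locally uniformly for $k<n$, and $u^nf_j^{(n)}\to u^nf^{(n)}$ in the weak-$*$ topology of $L^\infty$. Note that every allowed rational function lies in the closed linear span in $W$ of $1$ and the allowed fractions $(x-\lambda)^{-1}$.

\begin{lem}\label{appr}
If a set of allowed functions contains the rational ones and is closed under bounded convergence, then it contains all allowed functions.
\end{lem}

\begin{proof}
For an allowed $f$, the functions $f_N(x)=f(x)\big(\ri N/(x+\ri N)\big)^{2n}$ tend to $f$ boundedly as $N\to\infty$. Fix $N$. Since $f_N^{(k)}(x)=O(|x|^{-2n})$ for $k\le n$, the periodic function $\theta\mapsto f_N(-\cot\frac\theta2)$ has a Lipschitz derivative of order $n-1$. Its Fej\'er means converge uniformly, and their derivatives of order at most $n$ are uniformly bounded. As functions of $x=-\cot\frac\theta2$, these means are allowed rational functions, and they tend to $f_N$ boundedly.
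\end{proof}

\section{\bf Multiple operator integrals}

Let $E$ be a spectral measure on $\R$ with finite support, $E_x=E(\{x\})$, and let $V_1,\dots,V_m$ have finite rank. For a function $\Phi$ on $\R^{m+1}$, put
$$
T_\Phi(V_1,\dots,V_m)=\sum\Phi(x_0,\dots,x_m)\,E_{x_0}V_1E_{x_1}\cdots V_mE_{x_m}.
$$
Let $\bp=(p_1,\dots,p_m)$, where $1<p_j<\infty$ and $1/q\overset{\rm def}=\sum1/p_j\le1$. We denote by $\|\Phi\|_\bp$ the least $c$ such that $\|T_\Phi(V_1,\dots,V_m)\|_q\le c\prod\|V_j\|_{p_j}$ for all such $E$ and $V_j$. Direct sums show that nothing changes if each variable has its own spectral measure. This norm dominates $\sup|\Phi|$ and is lower semicontinuous under pointwise convergence.

The following rules are consequences of H\"older's inequality.
\begin{itemize}
\item Bounded factors $\varphi(x_j)$ preserve finiteness of the norm.
\item The norm of $\Phi'(x_0,\dots,x_k)\Phi''(x_k,\dots,x_m)$ is at most the product of the norms of the factors.
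\item A variable on which $\Phi$ does not depend can be deleted. Deleting $x_0$ or $x_m$ deletes $p_1$ or $p_m$. Deleting an interior variable $x_j$ replaces $p_j,p_{j+1}$ by $(1/p_j+1/p_{j+1})^{-1}$.
\item If $\Phi$ is supported on the {\it diagonal} $x_0=\dots=x_m$, then $\|\Phi\|_\bp=\sup|\Phi|$, because $V\mapsto\sum E_xVE_x$ is a contraction on each $\bS_p$.
\end{itemize}

The norm $\|\Omega\|_\fM$ of a function on $\R^2$ is the supremum of $\|\{\Omega(x_j,z_k)a_j\overline{b_k}\}\|_1$ over finite sets $\{x_j\}$, $\{z_k\}$ and unit vectors $a$, $b$. It is also the best constant in $\|T_\Omega(V)\|_1\le c\|V\|_1$. For $\Phi$ on $\R^{n+1}$, put $\|\Phi\|_*=\sup_y\|\Phi(\cdot,y,\dots,y,\cdot)\|_\fM$ and $\bn=(n,\dots,n)$. Taking the $V_j$ of rank one, we get
\begin{equation}\label{nec}
\|\Phi\|_*\le\|\Phi\|_\bn .
\end{equation}

We need two known results.

\medskip
{\bf I} (\cite[Theorem 5.3]{PSS}). Let $\pi$ be a polynomial and $h$ a bounded continuous function, and let $\Phi(x)=\int\pi(s)h(\sum s_jx_j)\,\rd s$, the integral being taken over the simplex $s_j\ge0$, $s_0+\dots+s_m=1$. If $q>1$, then $\|\Phi\|_\bp\le c(\pi,\bp)\sup|h|$. By the Hermite--Genocchi formula, it follows that
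\begin{equation}\label{PSS}
\big\|g[x_0\rp{\alpha_0},\dots,x_m\rp{\alpha_m}]\big\|_\bp\lesssim\|g^{(k)}\|_{L^\infty},\qquad q>1,
\end{equation}
for $g\in C^k$, $\alpha_j\ge1$ and $\sum\alpha_j=k+1\le n+1$. By mollification, \eqref{PSS} remains true when $g^{(k-1)}$ is only Lipschitz, with any values on the diagonal that are bounded by $\|g^{(k)}\|_{L^\infty}$.

\medskip
{\bf II} (\cite[Theorem A]{CGPT}; cf.\ \cite{PS}). Put $\kappa_s(t)=\sgn(t)|t|^{\ri s}$ and $\kappa_s(0)=0$. For $1<p<\infty$ and $s\in\R$, the Schur multiplier $\kappa_s(x-z)$ has norm $\lesssim1+|s|$ on $\bS_p$.
\medskip

Let $v(x)=ax+b$ and $N\subset\{0,\dots,k\}$. Iterating the Leibniz rule, we obtain
\begin{equation}\label{leib}
g[x_0,\dots,x_k]\prod_{j\in N}v(x_j)=\sum_{S\subset N}(-a)^{|N\setminus S|}\,(v^{|S|}g)[x_j:\ j\notin N\setminus S],
\end{equation}
where a divided difference without nodes is $0$. For $f\in W$ and $0\le k\le n$, put
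$$
\dg_kf(x_0,\dots,x_k)=f[x_0,\dots,x_k]\,u(x_1)\cdots u(x_k),
$$
with the convention that $\dg_nf=0$ on the diagonal. Thus \eqref{class} means that $\|\dg_nf\|_*<\infty$. Put also $\widetilde\dg f(x_0,\dots,x_{n-1})=\dg_nf(x_0,\dots,x_{n-1},x_0)$. These functions are continuous off the diagonal, and they converge pointwise when $f$ converges boundedly. By \eqref{leib} and \eqref{PSS},
\begin{equation}\label{big}
\|\dg_kf\|_\bp\lesssim\|f\|_W\quad(1\le k\le n),\qquad\|\widetilde\dg f\|_\bp\lesssim\|f\|_W,\qquad q>1 .
\end{equation}

Now let $\E_0,\dots,\E_m$ be arbitrary semi-spectral measures and let $\Phi$ be a bounded Borel function. For $V_j=(\cdot,b_j)a_j$, define $T_\Phi$ by
$$
\big(T_\Phi(V_1,\dots,V_m)v,w\big)=\int\Phi\;\rd(\E_0a_1,w)\,\rd(\E_1a_2,b_1)\cdots\rd(\E_mv,b_m),
$$
and extend it multilinearly to operators of finite rank. The part of $\Phi$ on the diagonal contributes
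\begin{equation}\label{diag}
\sum_x\Phi(x,\dots,x)\,\E_0(\{x\})V_1\E_1(\{x\})\cdots V_m\E_m(\{x\}).
\end{equation}
When the $\E_j$ come from operators, we list those operators as superscripts of $T_\Phi$.

\begin{lem}\label{moi}
If $\Phi$ is continuous off the diagonal and $\|\Phi\|_\bp<\infty$, then $T_\Phi$ extends to a map $\bS_{p_1}\times\dots\times\bS_{p_m}\to\bS_q$ of norm at most $3\|\Phi\|_\bp$. If such functions $\Phi_k$ tend to $\Phi$ pointwise, $\sup_k\|\Phi_k\|_\bp<\infty$ and $q>1$, then $T_{\Phi_k}(V_1,\dots,V_m)\to T_\Phi(V_1,\dots,V_m)$ weakly in $\bS_q$.
\end{lem}

\begin{proof}
After dilating, we may assume that the $\E_j$ are spectral measures. The part \eqref{diag} has norm at most $\sup|\Phi|$. The remaining part $\Phi^\circ$ satisfies $\|\Phi^\circ\|_\bp\le2\|\Phi\|_\bp$. Let $s_k$ be step functions with finitely many values such that $s_k(x)\to x$. Then $\Phi^\circ(s_k(x_0),\dots,s_k(x_m))\to\Phi^\circ(x_0,\dots,x_m)$ everywhere. For $V_j$ of finite rank, dominated convergence gives convergence in the weak operator topology, and the estimate follows. The last assertion follows in the same way, by the density of the operators of finite rank.
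\end{proof}

\section{\bf An estimate of singular values}\label{sv}

In this section $g\in C^\infty(\R)$, $\|g^{(n)}\|_{L^\infty}\le1$ and $m\ge3$. The integers $\alpha_j\ge1$ satisfy $\alpha_0=\alpha_m=1$ and $\sum_{j=0}^m\alpha_j=n+1$. Consider the divided difference with $n+2$ nodes
$$
H=g[x_0,x_1\rp{\alpha_1},x_2\rp{\alpha_2+1},x_3\rp{\alpha_3},\dots,x_m].
$$
Let $F$, $F'$ and $F''$ be obtained from $H$ by removing one copy of $x_2$, $x_1$ and $x_0$, respectively. Then
$$
F=g[x_0\rp{\alpha_0},\dots,x_m\rp{\alpha_m}],\qquad(x_1-x_2)H=F-F',\qquad(x_1-x_0)H=F''-F'.
$$
Fix an even smooth function $\chi$ supported in $[-\frac1{30},\frac1{30}]$ and equal to $1$ near $0$. Put
$$
\Psi=\chi\Big(\frac{x_0-x_1}{x_1-x_2}\Big)(x_1-x_2)H,\qquad
\sigma=\Big(1-\chi\Big(\frac{x_0-x_1}{x_1-x_2}\Big)\Big)\frac{x_1-x_2}{x_1-x_0},
$$
with $\Psi=\sigma=0$ if $x_1=x_2$, and $\sigma=0$ if $x_0=x_1$. Then
\begin{equation}\label{red}
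F=F'+\sigma\,(F''-F')+\Psi .
\end{equation}
The Schwartz function $e^t(1-\chi(e^{-t}))$ can be written as $\int\gamma(s)e^{\ri st}\rd s$ with a Schwartz function $\gamma$, and so
$\sigma=\int\gamma(s)\kappa_s(x_1-x_2)\kappa_{-s}(x_1-x_0)\,\rd s$. By {\bf II},
\begin{equation}\label{sig}
\|\sigma\Phi\|_\bp\lesssim\|\Phi\|_\bp\quad\text{for all }\Phi\text{ and }\bp .
\end{equation}
Hence \eqref{red} and \eqref{PSS} give $\|\Psi\|_\bp\lesssim1$ for $q>1$. The purpose of this section is to reach the endpoint.

\begin{thm}\label{endp}
$\|\Psi\|_\bp\lesssim1$ also for $q=1$.
\end{thm}

We need two lemmata. Fix a spectral measure $E$ with finite support and put $A=\sum xE_x$. For $\zeta\in\C\setminus\R$, put $\eta=|\im\zeta|$ and $r_\zeta(x)=\eta/(x-\zeta)$, so that $|r_\zeta|\le1$. Dyadic intervals are half-open.

\begin{lem}\label{cuc}
Let $\Pi$ be an orthogonal projection of finite rank and let $\lambda>0$. There are orthogonal projections $\se$ and $\sq_J\le E(J)$, $J$ dyadic, such that $\rank\se\le\lambda^{-2}\rank\Pi$, $(I-\se)E(J)=(I-\se)\sq_J$, and
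\begin{equation}\label{gain}
\big\|\sq_J\,e^{\ri\nu A/|J|}r_\zeta(A)\Pi\big\|\lesssim\lambda(1+|\nu|)\log\big(2+|J|/\eta\big)\sup_J|r_\zeta|
\end{equation}
for all $\nu\in\R$ and $\zeta\in\C\setminus\R$.
\end{lem}

\begin{proof}
We construct projections $\se_J\le E(J)$, increasing with $J$. We start from a generation of intervals each containing at most one atom of $E$, and pass to longer intervals. Given $J$, let $\se'$ be the sum of the projections already assigned to its two halves; put $\se'=0$ in the initial generation. Put $\sq=E(J)-\se'$, let $\mathsf p_J$ be the spectral projection of $\sq\Pi\sq$ for $(\lambda^2,\infty)$, and set $\se_J=\se'+\mathsf p_J$. For $J$ contained in an initial interval $J_0$, set $\se_J=E(J)\se_{J_0}$. Finally, put $\sq_J=E(J)-\se_J$ and $\se=\sum\mathsf p_J$.

The $\mathsf p_J$ are mutually orthogonal and $\lambda^2\rank\mathsf p_J\le\trace(\mathsf p_J\Pi)$. This gives the bound on $\rank\se$. By construction, $\se_J\le\se$ and $\|\sq_J\Pi\|\le\lambda$, and $\sq_JE(J')=\sq_J\sq_{J'}$ for $J'\subset J$. Thus, for disjoint dyadic intervals $J'\subset J$,
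$$
\Big\|\sq_J\sum c_{J'}E(J')\Pi\Big\|\le\Big\|\sum c_{J'}\sq_{J'}\Pi\Big\|\le\lambda\Big(\sum|c_{J'}|^2\Big)^{1/2}.
$$
Approximate a continuous function $\varphi$ by step functions equal to its values at the left endpoints of the dyadic subintervals of $J$. Telescoping, we obtain
$$
\|\sq_J\varphi(A)\Pi\|\le\lambda\sup_J|\varphi|+\lambda\sum_{k\ge0}\Big(\sum_{J'\subset J,\ |J'|=2^{-k}|J|}(\osc_{J'}\varphi)^2\Big)^{1/2}.
$$
Take $\varphi(x)=e^{\ri\nu x/|J|}r_\zeta(x)$ and put $b=(1+|\nu|)\sup_J|r_\zeta|$. The variation of $\varphi$ on $J$ is $\lesssim b$, and $|\varphi'|\le b(|J|^{-1}+\eta^{-1})$ on $J$. So the $k$th inner sum is $\lesssim b^2\min\{1,2^{-k}(1+|J|/\eta)\}$, and \eqref{gain} follows.
\end{proof}

\begin{lem}\label{tail}
If $V_1,\dots,V_m$ are contractions of rank at most $R$, then the singular values of $T=T_\Psi(V_1,\dots,V_m)$ satisfy $s_{3l}(T)\lesssim(R/l)^{3/2}$ for $l\ge1$.
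\end{lem}

\begin{proof}
{\it Step 1. Decomposition of $T$.} Let $E$ be supported in $(-N,N)$. Subtracting from $g$ its Taylor polynomial of degree $n-1$ at $0$ and multiplying by a cutoff at scale $N$ does not change $T$. So we may assume that $g$ is supported in $[-2N,2N]$ and $|g^{(k)}|\lesssim N^{n-k}$ for $k\le n$. Multiply $\sum_{k<n}g^{(k)}(\re\zeta)(\ri\im\zeta)^k/k!$ by a cutoff in $\im\zeta$ at scale $N$ and apply the Cauchy--Green formula. We get
$$
g(x)=\int_\C\frac{\omega(\zeta)}{x-\zeta}\,\rd^2\zeta,\qquad|\omega(\zeta)|\lesssim\eta^{n-1},
$$
with compactly supported $\omega$. If $x_2\notin\{x_0,x_1\}$, then at most $n$ of the nodes of $H$ coincide. In that case
$$
H=(-1)^{n+1}\int\omega(\zeta)\,\eta^{-n-2}\,r_\zeta(x_2)\prod_{j=0}^mr_\zeta(x_j)^{\alpha_j}\,\rd^2\zeta ,
$$
and the integral converges absolutely.

Partition the set $\{x_1\ne x_2\}$ into the maximal dyadic squares $Q=J_1\times J_2$ with $\dist(J_1,J_2)\ge10\ell$, where $\ell=|J_1|$. On $Q$ we have $10\ell\le|x_1-x_2|\le24\ell$, and so $\Psi=0$ unless $x_0$ lies in the concentric interval $3J_1$. The rectangles $3J_1\times3J_2$ have bounded overlap. On $3J_1\times J_1\times J_2$, a Fourier expansion of a smooth extension gives
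$$
\chi\Big(\frac{x_0-x_1}{x_1-x_2}\Big)\frac{x_1-x_2}\ell=\sum_{\nu\in\Z^3}c_{Q,\nu}e^{\ri(\nu_0x_0+\nu_1x_1+\nu_2x_2)/\ell},\qquad|c_{Q,\nu}|\lesssim(1+|\nu|)^{-6}.
$$
Write $r=r_\zeta(A)$ and $\Delta_Q=E(J_1)V_2E(J_2)$. Then $\sum_Q\|\Delta_Q\|_2^2\le R$ and $T=\sum_QT_Q$, where
$$
T_Q=\sum_\nu c_{Q,\nu}\int\omega_0(\zeta)\,\frac\ell{\eta^3}\,XYZ\,\rd^2\zeta,\qquad|\omega_0|\lesssim1,
$$
\begin{gather*}
X=E(3J_1)e^{\ri\nu_0A/\ell}rV_1,\qquad Y=e^{\ri\nu_1A/\ell}r^{\alpha_1}\Delta_Qr^{\alpha_2+1}e^{\ri\nu_2A/\ell},\\
Z=E(J_2)V_3r^{\alpha_3}\cdots V_mr .
\end{gather*}
Note that $\|Y\|_2\le\|r\Delta_Qr^2\|_2$.

{\it Step 2. An integral estimate.} Let $c$ be the centre of $J_2$ and $\rho=\sup_{3J_1}|r_\zeta|$. We claim that
\begin{equation}\label{int}
\int\frac\ell{\eta^3}\,\rho\,\|r\Delta_Qr^2\|_2\,\log^2\Big(2+\frac\ell\eta\Big)\Big(1+\frac{|\zeta-c|}\ell\Big)^{1/2}\rd^2\zeta\lesssim\|\Delta_Q\|_2 .
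\end{equation}
We may assume that $\ell=1$ and $c=0$. If $|\zeta|\ge100$, then $|r_\zeta|\lesssim\eta/|\zeta|$ on $3J_1\cup3J_2$, and the integrand is $\lesssim|\zeta|^{-5/2}\|\Delta_Q\|_2$. Let $|\zeta|\le100$. The point $\zeta$ is at distance at least $4$ from one of the intervals $3J_1$, $3J_2$. Hence
$$
\rho\,\|r\Delta_Qr^2\|_2\le\eta^2\big(\|r\Delta_Q\|_2+\|\Delta_Qr\|_2\big).
$$
Since $\int|r_\zeta(x)|^2\,\rd\re\zeta=\pi\eta$, the integral of the expression in parentheses over $|\re\zeta|\le100$ is $\lesssim\eta^{1/2}\|\Delta_Q\|_2$. As $\eta^{-1/2}\log^2(2+1/\eta)$ is integrable near $0$, this proves \eqref{int}.

{\it Step 3. The part that is small in $\bS_2$.} Apply Lemma \ref{cuc} with $\lambda^2=4R/l$ to the projection $\Pi$ onto the span of the ranges of $V_1$ and $V_m^*$. Then $\rank\se\le l/2$. For a dyadic $J$, let $\sq_{3J}$ be the sum of the projections $\sq_{J'}$ over the three dyadic intervals $J'$ of length $|J|$ that form $3J$. By \eqref{gain},
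\begin{equation}\label{XZ}
\|\sq_{3J_1}X\|\lesssim\lambda(1+|\nu|)\rho\log(2+\ell/\eta),\qquad\|Z\sq_{3J_2}\|\lesssim\lambda\log(2+\ell/\eta).
\end{equation}
Put $T'=\sum_QT_QE(3J_2)$. Then $(I-\se)T'(I-\se)=(I-\se)\big(\sum_Q\sq_{3J_1}T_Q\sq_{3J_2}\big)(I-\se)$. The bounded overlap, together with \eqref{XZ} and \eqref{int}, gives
\begin{equation}\label{S2}
\|(I-\se)T'(I-\se)\|_2^2\lesssim\sum_Q\|\sq_{3J_1}T_Q\sq_{3J_2}\|_2^2\lesssim\lambda^4\sum_Q\|\Delta_Q\|_2^2\le\lambda^4R .
\end{equation}

{\it Step 4. The part that is small in $\bS_1$.} Let $J_2=U_2\subset U_3\subset\dots\subset U_m=3J_2$ be concentric intervals, each extending the previous one by $\ell/(m-2)$ on both sides. Split $ZE(\R\setminus U_m)$ according to the first $j$ for which $x_j\notin U_j$. This gives
$$
\|ZE(\R\setminus3J_2)\|_2\le\sum_{j=3}^m\|E(U_{j-1})V_jE(\R\setminus U_j)r\|_2 .
$$
We have $|r_\zeta(x)|^2\le|r_\zeta(x)|\le2(\ell+|\zeta-c|)/(\ell+|x-c|)$. Therefore the right-hand side is $\lesssim(1+|\zeta-c|/\ell)^{1/2}\beta_Q$, where
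$$
\beta_Q^2=\sum_{j=3}^m\ \sum_{x\in U_{j-1},\ x'\notin U_j}\frac\ell{\ell+|x'-c|}\,\|E_xV_jE_{x'}\|_2^2 .
$$
A given pair $(x,x')$ occurs here only if $\ell\le m|x-x'|$, and for a bounded number of squares of each size $\ell$. Its coefficient is $\lesssim\ell/|x-x'|$. Summing over dyadic $\ell$, we find that $\sum_Q\beta_Q^2\lesssim\sum_j\|V_j\|_2^2\lesssim R$. By \eqref{XZ} and \eqref{int},
\begin{equation}\label{S1}
\|(I-\se)(T-T')\|_1\le\sum_Q\|\sq_{3J_1}T_QE(\R\setminus3J_2)\|_1\lesssim\lambda\sum_Q\|\Delta_Q\|_2\,\beta_Q\lesssim\lambda R .
\end{equation}

The operator $T$ is the sum of the two operators estimated in \eqref{S2} and \eqref{S1} and of $\se T+(I-\se)T'\se$, whose rank is at most $l$. Hence $s_{3l}(T)\lesssim\lambda^2(R/l)^{1/2}+\lambda R/l\lesssim(R/l)^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endp}]
First let $V_j$ be contractions of rank at most $R_j$. Put $R_-=\min R_j$ and $R=\max R_j$, and let $0<\varepsilon<\frac12$. Use the estimate for $q>1$ with $1/q=1-\varepsilon$, giving the exponent $1/p_j=1-2\varepsilon$ to an operator with $R_j=R_-$. Then $T=T_\Psi(V_1,\dots,V_m)$ satisfies $\|T\|_q\lesssim R_-^{1-2\varepsilon}R^\varepsilon$. Estimate the first $3N$ singular values, $N=\lceil R^3/R_-^2\rceil$, by H\"older's inequality, and the others by Lemma \ref{tail}:
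$$
\|T\|_1\lesssim N^\varepsilon R_-^{1-2\varepsilon}R^\varepsilon+R^{3/2}N^{-1/2}\lesssim R_-(R/R_-)^{4\varepsilon}.
$$

Now let $\sum1/p_j=1$ and let $V_j$ be arbitrary operators of finite rank. Grouping the terms of the Schmidt expansion, write $V_j=\sum_{k\ge0}2^{-k/p_j}a_{j,k}V_{j,k}$. Here $V_{j,k}$ is a contraction of rank at most $2^k$, $a_{j,k}=2^{k/p_j}s_{2^k}(V_j)$, and $\sum_ka_{j,k}^{p_j}\lesssim\|V_j\|_{p_j}^{p_j}$. Put $\delta=\min1/p_j$ and $\varepsilon=\delta/8$. Since $\sum k_j/p_j\ge\min k_j+\delta(\max k_j-\min k_j)$, we obtain
$$
\|T_\Psi(V_1,\dots,V_m)\|_1\lesssim\sum_{k_1,\dots,k_m}2^{-\frac\delta2(\max k_j-\min k_j)}\prod_ja_{j,k_j}.
$$
Fix the differences $k_j-k_1$, apply H\"older's inequality in $k_1$, and sum over the differences. The result is $\lesssim\prod\|V_j\|_{p_j}$.
\end{proof}

\section{\bf Divided differences as multipliers into the trace class}\label{mult}

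Denote by $g^{[n]}$ the function $g[x_0,\dots,x_n]$, set equal to $0$ on the diagonal.

\begin{thm}\label{core}
Let $g\in C^{n-1}(\R)$ have Lipschitz derivative $g^{(n-1)}$. Then
$$
\|g^{[n]}\|_*\le\|g^{[n]}\|_\bn\lesssim\|g^{[n]}\|_* .
$$
\end{thm}

\begin{proof}
The first inequality is \eqref{nec}. Mollification does not increase $\|g^{[n]}\|_*$, so we may assume that $g$ is smooth. Letting $x,z\to y$, we see that $\|g^{(n)}\|_{L^\infty}\le n!\|g^{[n]}\|_*$. We may therefore restore the natural values on the diagonal, and normalize $g$ so that $\|g^{(n)}\|_{L^\infty}\le1$ and $\|g[\,\cdot\,,y\rp{n-1},\cdot\,]\|_\fM\le1$ for all $y$.

Call $\bp=(p_1,\dots,p_m)$ {\it balanced} if $\sum_{j\le k}1/p_j=\sum_{j>k}1/p_j=\frac12$ for some $k$. We claim that for balanced $\bp$, the function $F=g[x_0\rp{\alpha_0},\dots,x_m\rp{\alpha_m}]$ with $\alpha_j\ge1$, $\alpha_0=\alpha_m=1$ and $\sum\alpha_j=n+1$ satisfies $\|F\|_\bp\lesssim1$. We use induction on $m$.

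If $m=2$, then $\bp=(2,2)$ and $F=g[x_0,x_1\rp{n-1},x_2]$. Hence
$$
\|T_F(V_1,V_2)\|_1\le\sum_y\|V_1E_yV_2\|_1\le\sum_y\|V_1E_y\|_2\|E_yV_2\|_2\le\|V_1\|_2\|V_2\|_2 .
$$

Let $m\ge3$. Passing to adjoints reverses the order of the variables, so we may assume that $k\ge2$. The function $F''$ in \eqref{red} does not depend on $x_0$, and so $\|F''\|_\bp\lesssim1$ by \eqref{PSS}. Now \eqref{red}, \eqref{sig} and Theorem \ref{endp} give $\|F\|_\bp\lesssim1+\|F'\|_\bp$. The function $F'$ has the same form as $F$, with $(\alpha_1,\alpha_2)$ replaced by $(\alpha_1-1,\alpha_2+1)$. After $\alpha_1$ such steps the variable $x_1$ disappears. Deleting it leaves a balanced tuple of length $m-1$, because $k\ge2$. This proves the claim.

Take $m=n$. If $n$ is even, then $\bn$ is balanced. If $n=2k+1$, consider the tuple $\bp$ whose reciprocals are $\frac1{2k}$ ($k$ times), $\frac1n$, and $\frac2n-\frac1{2k}$ ($k$ times). Both $\bp$ and the reversed tuple are balanced, and the mean of their reciprocals is $(\frac1n,\dots,\frac1n)$. Multilinear complex interpolation completes the proof.
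\end{proof}

\begin{thm}\label{rel}
A function $f\in W$ belongs to $\cC$ if and only if $\|\dg_nf\|_\bn<\infty$.
\end{thm}

\begin{proof}
By \eqref{nec} and Theorem \ref{core}, it remains to prove that $\|\dg_nf\|_\bn<\infty$ for $u(z)=z+\ri$ and $f\in\ROL^{(n)}$. Write $\Phi\sim\Phi'$ if $\|\Phi-\Phi'\|_\bn<\infty$. By \eqref{nec}, finiteness of $\|\cdot\|_*$ is preserved under this relation.

If $h$ has compact support and $h^{(k)}$ is Lipschitz, then $h^{(k)}$ has integrable Fourier transform. So $h[x_0,\dots,x_k]$ is an integral of products of exponentials against a finite measure. By \eqref{leib}, it follows that $\dg_n\varphi\sim0$ for $\varphi\in C^\infty_c(\R)$, and that
\begin{equation}\label{cpt}
g^{[n]}\,v(x_1)\cdots v(x_n)\sim(v^ng)^{[n]}
\end{equation}
for every linear $v$ and every compactly supported $g$ with Lipschitz $g^{(n-1)}$.

Let $\varphi\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$, and put $f_1=\varphi f$ and $f_2=f-f_1$. Off the diagonal,
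$$
\dg_nf_1=\sum_{k=0}^n\dg_k\varphi(x_0,\dots,x_k)\,\dg_{n-k}f(x_k,\dots,x_n).
$$
The terms with $0<k<n$ are $\sim0$ by \eqref{big}, and we have just seen that the term with $k=n$ is $\sim0$. Thus $\dg_nf_1\sim\varphi(x_0)\dg_nf$, and both $f_1$ and $f_2$ belong to $\ROL^{(n)}$. By \eqref{cpt}, $\dg_nf_1\sim(u^nf_1)^{[n]}$, and so $\dg_nf_1\sim0$ by Theorem \ref{core}.

For $f_2$ we use the variable $w=1/x$. For functions that are continuous off the diagonal and vanish on it, removing one point from $\R$ changes neither $\|\cdot\|_\bn$ nor $\|\cdot\|_*$. Put $g(w)=w^nf_2(1/w)$, $h(w)=g(w)/w$ and $v(w)=1+\ri w$. The function $g$ is supported in $[-1,1]$ and $|g^{(k)}(w)|\le{\rm const}\,|w|^{n-k}$ for $k\le n$. Hence $g^{(n-1)}$ and $h^{(n-2)}$ are Lipschitz. The formula $f[x_0,\dots,x_n]=\sum_jf(x_j)\prod_{k\ne j}(x_j-x_k)^{-1}$ gives
$$
f_2[x_0,\dots,x_n]\,x_1\cdots x_n=(-1)^nw_0\,h[w_0,\dots,w_n].
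$$
Consequently, off the diagonal,
$$
(-1)^n\dg_nf_2=\big(g[w_0,\dots,w_n]-h[w_1,\dots,w_n]\big)\,v(w_1)\cdots v(w_n).
$$
The term containing $h$ does not depend on $w_0$, so it is $\sim0$ by \eqref{leib} and \eqref{PSS}. By \eqref{cpt}, $(-1)^n\dg_nf_2\sim(v^ng)^{[n]}(w_0,\dots,w_n)$. Theorem \ref{core} now gives $\dg_nf_2\sim0$.
\end{proof}

\section{\bf A representation of the Taylor remainder and of its trace}

In this section and the next, $\{L,M\}$ is an admissible pair.

\begin{thm}\label{rem}
For every allowed function $f$, the remainder $\cR_n(f)$ exists and
\begin{equation}\label{repr}
\cR_n(f)=T^{L,M,L,\dots,L}_{\dg_nf}(C_1,C,\dots,C).
\end{equation}
If in addition $f\in\cC$, then $\cR_n(f)\in\bS_1$.
\end{thm}

\begin{proof}
Put $D_0=f(L)$ and $D_k=T^{L,\dots,L}_{\dg_kf}(C,\dots,C)$ for $0<k<n$. These integrals and the one in \eqref{repr} are defined by \eqref{big} and Lemma \ref{moi}, since $C,C_1\in\bS_{2n}$. We first show that $f(M)-\sum_{k<n}D_k$ equals the right-hand side of \eqref{repr}.

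Let $f(x)=(x-\lambda)^{-1}$ and $G_t=(L_t-\lambda I)^{-1}$. Then $f[x_0,\dots,x_k]=(-1)^k\prod(x_j-\lambda)^{-1}$. By \eqref{diag} and Lemma \ref{path}, the values of $\dg_nf$ on the diagonal do not affect \eqref{repr}. So the assertion is the resolvent identity
$$
G_1-\sum_{k<n}(-1)^kG_0(KG_0)^k=(-1)^nG_0KG_1(KG_0)^{n-1}.
$$
The case $f=1$ is trivial. The assertion extends to all allowed $f$ by \eqref{big} and Lemmata \ref{appr} and \ref{moi}.

Applying it to $tK$ in place of $K$, we get $\|f(L_t)-\sum_{k<n}t^kD_k\|=O(t^n)$. Thus the $D_k$ are the Taylor coefficients, and \eqref{repr} holds. The last statement follows from Theorem \ref{rel} and Lemma \ref{moi}.
\end{proof}

For an allowed function $f$, put
$$
\tau(f)=\trace\Big(T^{L,M,L,\dots,L}_{\widetilde\dg f}(C_1,C,\dots,C)\,C\Big).
$$
The integral here has $n-1$ arguments and belongs to $\bS_{n/(n-1)}$. By \eqref{big} and Lemma \ref{moi}, the functional $\tau$ is continuous under bounded convergence.

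\begin{thm}\label{tau}
If $f$ is allowed and $f\in\cC$, then $\trace\cR_n(f)=\tau(f)$.
\end{thm}

\begin{proof}
We prove that
$\trace T_{\dg_nf}(V_1,\dots,V_n)=\trace\big(T_{\widetilde\dg f}(V_1,\dots,V_{n-1})V_n\big)$
for all $V_j\in\bS_n$, with the semi-spectral measures $\E_0,\dots,\E_n$ of \eqref{repr}. Both sides are continuous, so we may take $V_j=(\cdot,b_j)a_j$. Put $a=a_1$ and $b=b_n$. Let $\mu$ be the product of the measures $(\E_ja_{j+1},b_j)$, $1\le j\le n-1$, and put $\Omega(x,z)=\int\dg_nf(x,y,z)\,\rd\mu(y)$.

Let $A$ be the dilation of $L$ and let $E$ be its spectral measure. Define $\widehat T$ on the dilation space by
$$
(\widehat Tv,w)=\iint\Omega(x,z)\,\rd(Ea,w)(x)\,\rd(Ev,b)(z).
$$
Then $\widehat T\in\bS_1$ by Theorem \ref{rel} and Lemma \ref{moi}, and we have to show that
$$
\trace P_\h\widehat TP_\h=\int\Omega(z,z)\,\rd(Ea,b)(z).
$$

Put $\nu=(E(\cdot)a,a)$, and let $J_k(z)$ be the dyadic interval of length $2^{-k}$ that contains $z$. The projections onto the spans of $\{E(J)a:|J|=2^{-k}\}$ increase to the projection onto a subspace that contains the range of $\widehat T$. Therefore
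$$
\trace\widehat T=\lim_{k\to\infty}\int\Big(\frac1{\nu(J_k(z))}\int_{J_k(z)}\Omega(x,z)\,\rd\nu(x)\Big)\rd(Ea,b)(z).
$$
The function $\Omega(\cdot,z)$ is continuous at $z$ unless $(z,\dots,z)$ is an atom of $\mu$, which happens for countably many $z$. The inner average tends to $\Omega(z,z)$ at the points of continuity and at the atoms of $\nu$, and so $\nu$-almost everywhere. Since $(Ea,b)$ is absolutely continuous with respect to $\nu$, we obtain $\trace\widehat T=\int\Omega(z,z)\,\rd(Ea,b)$. This settles the self-adjoint case, in which we take $A=L$.

In the dissipative case, let $P_1$ and $P_2$ be the projections onto the closed spans of the subspaces $\varphi(A)\h$ and $\varphi(A)^*\h$, respectively, where $\varphi$ runs over the allowed rational functions. The multiplicativity of the calculus gives $P_2P_1=P_\h$. We also have $\widehat T=P_1\widehat TP_2$ for every allowed $f$. Indeed, for $f(x)=(x-\lambda)^{-1}$ the operator $\widehat T$ has the form $(\cdot,\psi(A)^*b)\varphi(A)a$, up to a sum of multiples of $(\cdot,E(\{x\})b)E(\{x\})a$. Here $E(\{x\})$ is the strong limit both of $\ri\delta(A-(x-\ri\delta)I)^{-1}$ and of its adjoint, as $\delta\to0+$. The general case follows from Lemma \ref{appr}. Hence $\trace\widehat T=\trace(\widehat TP_2P_1)=\trace P_\h\widehat TP_\h$.
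\end{proof}

\section{\bf The trace formula}

\begin{thm}\label{main}
For every admissible pair $\{L,M\}$ there is a function $\bxi$ on $\R$ such that
$$
\int_\R\frac{|\bxi(t)|}{|u(t)|^n}\,\rd t\lesssim\max_{0\le t\le1}\|Ku(L+tK)^{-1}\|_n^n<\infty
$$
and such that, for every allowed $f\in\cC$, the operator $\cR_n(f)$ belongs to $\bS_1$ and satisfies \eqref{TF}. In the self-adjoint case $\bxi$ can be chosen real.
\end{thm}

\begin{proof}
In view of Theorems \ref{rem} and \ref{tau}, it suffices to find $\bxi$ such that $\tau(f)=\int f^{(n)}\bxi\,\rd t$ for all allowed $f$.

Put $\Theta f=f'[x_0,\dots,x_{n-1}]\,u(x_0)\cdots u(x_{n-1})$ for rational $f$, and let all $p_j$ equal $n$. By \eqref{leib} and \eqref{PSS},
\begin{equation}\label{theta}
\|\Theta f\|_\bp\lesssim\|u^nf^{(n)}\|_{L^\infty}.
\end{equation}
This is immediate for $u\equiv1$. For $u(z)=z+\ri$, the expansion \eqref{leib} involves only the quantities $\|u^kf^{(k)}\|_{L^\infty}$ with $1\le k\le n$. Integrating from $\pm\infty$, we see that each of them is $\lesssim\|u^nf^{(n)}\|_{L^\infty}$. It is essential here that $k=0$ does not occur.

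Let $f(x)=(x-\lambda)^{-1}$ and $G_t=(L_t-\lambda I)^{-1}$. Clearly, $f\in\cC$. By Theorem \ref{tau} and Taylor's formula,
\begin{align*}
\tau(f)&=(-1)^nn\int_0^1(1-t)^{n-1}\trace\big(G_t(KG_t)^n\big)\,\rd t\\
&=(-1)^n\int_0^1(1-t)^{n-1}\frac\partial{\partial\lambda}\trace(KG_t)^n\,\rd t .
\end{align*}
Since $\Theta f=(-1)^n\frac\partial{\partial\lambda}\prod_{j=0}^{n-1}\frac{u(x_j)}{x_j-\lambda}$, this means that
$$
\tau(f)=\int_0^1(1-t)^{n-1}\trace\Big(T^{L_t,\dots,L_t}_{\Theta f}(C_t,\dots,C_t)\,C_t\Big)\,\rd t .
$$
By linearity and continuity in $W$, the last formula holds for all allowed rational $f$. For such $f$ we have $u^nf^{(n)}\in C_0(\R)$. By \eqref{theta} and the Hahn--Banach theorem, there is a complex measure $\mu$ on $\R$ with $\|\mu\|\lesssim\max_t\|C_t\|_n^n$ such that
\begin{equation}\label{mu}
\tau(f)=\int u^nf^{(n)}\,\rd\mu\qquad\text{for allowed rational }f .
\end{equation}

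Let us show that $\mu$ is absolutely continuous. Let $B\subset\R$ be a compact set of Lebesgue measure $0$. By Fatou's theorem \cite[Ch.~6]{Ho}, there is a function $\varphi$, analytic in $\C_+$ and continuous on $\overline{\C_+}\cup\{\infty\}$, such that $\varphi=1$ on $B$ and $|\varphi|<1$ elsewhere. Choose polynomials $\pi_j$ in $(x+\ri)^{-1}$ with $\sup_\R|\pi_j-\varphi^j|\le1/j$. Let $f_j$ be the polynomial in $(x+\ri)^{-1}$ without constant term such that $f_j^{(n)}=(x+\ri)^{-n-1}\pi_j$. Integrating from $\pm\infty$, we see that $|f_j^{(k)}(x)|\lesssim|x+\ri|^{-k-1}$ for $k\le n$ and that $f_j\to0$ pointwise. Thus $f_j\to0$ boundedly and $\tau(f_j)\to0$. By \eqref{mu},
$$
\int_Bu(x)^n(x+\ri)^{-n-1}\,\rd\mu(x)=0 .
$$
Since $B$ is arbitrary, $\mu$ is absolutely continuous.

Put $\bxi=u^n\,\rd\mu/\rd t$. Both sides of \eqref{mu} are now continuous under bounded convergence, and so $\tau(f)=\int f^{(n)}\bxi\,\rd t$ for all allowed $f$ by Lemma \ref{appr}. In the self-adjoint case $\cR_n(\overline f)=\cR_n(f)^*$, and we may replace $\bxi$ by $\re\bxi$.
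\end{proof}

For $u\equiv1$, in the self-adjoint case, $\bxi$ is the spectral shift function of \cite{Ko} and \cite{PSS}. Indeed, the two functions are integrable and differ by a polynomial.

\section{\bf Maximality of the classes and sharpness of the weight}

\begin{thm}\label{max}
{\rm(a)} Let $f\in H^\infty(\C_+)$ be continuous on $\overline{\C_+}$. Suppose that $\cR_n(f)$ exists and belongs to $\bS_1$ for all admissible pairs. Then $f\in\cC$. In particular, $f\in\ROL^{(n)}_{\rm A}$ if $u(z)=z+\ri$.

{\rm(b)} Let $f\in C^{n-1}(\R)$ be bounded. Suppose that $\cR_n(f)$ exists and belongs to $\bS_1$ for all self-adjoint $L$ and all self-adjoint $K\in\bS_n$. Then $f\in\OL^{(n)}$.
\end{thm}

\begin{proof}
In (b) we take $u\equiv1$ and consider only self-adjoint pairs. In both cases there are $c,\delta>0$ such that
\begin{equation}\label{unif}
\|\cR_n(f)\|_1\le c\|C\|_n^n
\end{equation}
for all admissible pairs of matrices with $\|C\|_n\le\delta$. Otherwise, for each $j$ there would be a pair with $0<\|C\|_n^n\le2^{-j}$ and $\|\cR_n(f)\|_1>2^j\|C\|_n^n$. Take $N_j$ copies of it, where $2^{-j-1}\le N_j\|C\|_n^n\le2^{-j}$, and form the direct sum over all $j$. This is an admissible pair whose remainder is the direct sum of the remainders. That remainder is not in $\bS_1$, a contradiction.

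(a) Let $L$ be a diagonal matrix with eigenvalues in $\C_+$ and let $C$ be {\it any} matrix. Put $K=Cu(L)$. Then $L+tK$ is dissipative for small $t$. Apply \eqref{unif} to $tK$, divide by $t^n$ and let $t\to0$. We obtain
\begin{equation}\label{inf}
\|T_{\dg_nf}(C,\dots,C)\|_1\le c\|C\|_n^n .
\end{equation}
Here the sum is taken over the eigenvalues of $L$, and $\dg_nf$ has its natural values on the diagonal. In dimension one, \eqref{inf} gives $|u^nf^{(n)}|\le n!\,c$ in $\C_+$. Since $f$ is bounded, the Landau--Kolmogorov inequality on the intervals $|t-x|\le|u(x)|/2$ shows that $f\in W$.

Let $x_1,\dots,x_N$, $y$, $z_1,\dots,z_N$ be real and let $\varepsilon>0$. In the space $\C^N\oplus\C^{n-1}\oplus\C^N$, take
$$
L={\rm diag}(x_j)\oplus yI\oplus{\rm diag}(z_k)+\ri\varepsilon I,\qquad C=\sum_{j=1}^n(\cdot,e_j)e_{j-1}.
$$
Here $e_0=a$ and $e_n=b$ are unit vectors in the first and the last summand, and $e_1,\dots,e_{n-1}$ is the standard basis of the middle one. Then $\|C\|_n^n=n$, and the only nonzero block of $T_{\dg_nf}(C,\dots,C)$ is
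$$
\big\{\dg_nf\big(x_j+\ri\varepsilon,(y+\ri\varepsilon)\rp{n-1},z_k+\ri\varepsilon\big)\,a_j\overline{b_k}\big\}.
$$
Let $\varepsilon\to0$. All entries converge, except possibly the one with $x_j=z_k=y$, whose modulus is at most $c$. Hence $\|\dg_nf\|_*\le(n+1)c$.

(b) For matrices, the Taylor coefficients of order less than $n$ are given by divided differences of $f$. Translating $L$ and averaging, we see that the mollifications $f_\varepsilon$ of $f$ satisfy \eqref{unif} with the same $c$ and $\delta$. As above, $f_\varepsilon$ satisfies \eqref{inf} for all self-adjoint matrices $L$ and $C$. In particular, $|f_\varepsilon^{(n)}|\le n!\,c$, and so $f\in W$. Take the matrices from (a) without the term $\ri\varepsilon I$, and replace $C$ by $C+C^*$. The corner block of the operator in \eqref{inf} is unchanged by this replacement. Hence $\|f_\varepsilon^{[n]}\|_*\lesssim c$, and it remains to let $\varepsilon\to0$.
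\end{proof}

\begin{thm}\label{weight}
Let $w$ be a measurable function on $\R$ such that $(1+|t|)^nw(t)$ is bounded below by a positive constant and tends to $\infty$ as $|t|\to\infty$. Then there are self-adjoint operators $L$ and $K$ with $K(L+\ri I)^{-1}\in\bS_n$ such that no function $\bxi$ with $\bxi w\in L^1$ satisfies \eqref{TF} for all $f(x)=(x+\ri a)^{-1}$, $a\ge1$.
\end{thm}

\begin{proof}
Put $\varepsilon(a)=\sup_ta|t+\ri a|^{-n-1}w(t)^{-1}$. Considering $|t|\le\sqrt a$ and $|t|\ge\sqrt a$ separately, we see that $\varepsilon(a)\to0$ as $a\to\infty$. Choose $a_k\ge1$, $k\ge1$, with $\varepsilon(a_k)\le4^{-kn}$ and $a_{k+1}\ge4^{(k+1)n}a_k$. Let $L={\rm diag}(a_k)$, $K={\rm diag}(2^{-k}a_k)$ and $f_k(x)=(x+\ri a_k)^{-1}$. Then
$$
a_k\trace\cR_n(f_k)=\sum_j\frac{a_k\,(-2^{-j}a_j)^n}{(a_j+\ri a_k)^n\,(a_j+2^{-j}a_j+\ri a_k)} .
$$
The term with $j=k$ has modulus $\gtrsim2^{-kn}$, and the sum of the other terms is $O(4^{-kn})$. On the other hand, $a_k\big|\int f_k^{(n)}\bxi\,\rd t\big|\le n!\,4^{-kn}\|\bxi w\|_{L^1}$. So \eqref{TF} fails for large $k$.
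\end{proof}

\section{\bf A sharp condition in terms of the modulus of continuity}

For compactly supported $f$, the usual Dini condition on $f^{(n)}$ ensures that $f\in B^n_{\infty,1}$. The trace formula needs much less. Let $\omega\not\equiv0$ be a modulus of continuity, that is, a continuous nondecreasing subadditive function with $\omega(0)=0$. In this section the constants may depend on $f$ and $\omega$.

\begin{thm}\label{loglog}
The following are equivalent:

{\rm(a)} every compactly supported $f\in C^n(\R)$ with $|f^{(n)}(x)-f^{(n)}(y)|\lesssim\omega(|x-y|)$ belongs to $\OL^{(n)}$;

{\rm(b)} $\omega(t)=O\big(1/\log\log\frac1t\big)$ as $t\to0$.
\end{thm}

\begin{proof}
We use the following facts. The triangular $N\times N$ matrix of ones has multiplier norm of order $\log N$, see \cite{KP}. The multiplier norm of a block diagonal matrix is the supremum of the norms of its blocks. A matrix whose rows are bounded in $\ell^2$ is a Schur multiplier.

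(b)$\Rightarrow$(a). Translate $y$ to $0$; all estimates below are uniform in $y$. Put $\psi(x)=f[x,0\rp n]$ and $g(x)=x\psi(x)$. We have to estimate $S(x,z)=f[x,0\rp{n-1},z]=g[x,z]$. The row $x=0$ and the column $z=0$ are bounded and can be ignored. The functions $\psi$, $g'$ and
$$
xg''(x)=2\big(f[x\rp3,0\rp{n-2}]-f[x\rp2,0\rp{n-1}]\big)
$$
are bounded.

Put $\Lambda_j=\{2^{-j}\le|x|<2^{1-j}\}$, $j\in\Z$, and consider $S$ on $\Lambda_j\times\Lambda_k$. If $|j-k|\le1$, its multiplier norm is $\lesssim1$. Indeed, for $x$ and $z$ of the same sign, rescale and extend $g'$ to a compactly supported Lipschitz function; for opposite signs, $x-z$ is of order $2^{-j}$. If $k\ge j+2$, then
$$
S(x,z)-\psi(x)=\frac z{x-z}\big(\psi(x)-\psi(z)\big)
$$
has multiplier norm $\lesssim2^{j-k}$, by expansion in powers of $z/x$. The case $j\ge k+2$ is symmetric. Summing over the values of $k-j$, we see that $S$ differs by a Schur multiplier from
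$$
\psi(x)\boldsymbol1_{k\ge j+2}+\psi(z)\boldsymbol1_{j\ge k+2}.
$$

Write $\psi=\psi(0)\boldsymbol1_{|x|<2}+\psi_0$. The first summand contributes $\psi(0)\boldsymbol1_{j,k\ge0}\boldsymbol1_{|j-k|\ge2}$, which is a Schur multiplier. On $\Lambda_j$ we have $|\psi_0|\lesssim1/\log(2+|j|)$. This follows from (b) for $j\ge0$, and from $|\psi(x)|\lesssim1/|x|$ for $j<0$. It therefore suffices to show that $\boldsymbol1_{k>j}/\log(2+|j|)$ is a Schur multiplier on $\Z^2$.

Split $\Z$ into the blocks $B_0=\{0\}$ and $B_{\pm s}=\pm[2^{s-1},2^s)$, $s\ge1$. The diagonal blocks of our matrix have bounded multiplier norms. For $j\in B_s$ and $k\in B_{s'}$ with $s\ne s'$, the matrix equals a bounded function of $j$ times $\boldsymbol1_{s'>s}/(1+|s|)$. The latter matrix, indexed by $(s,s')$, differs from $\boldsymbol1_{s'>0}/(1+|s|)$ by a matrix whose rows are bounded in $\ell^2$.

(a)$\Rightarrow$(b). Take $f$ as in (a) with $f=0$ on $(-\infty,0]$ and $f^{(n)}=\omega$ on $[0,1]$. For $z<0<x\le1$,
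$$
f[x,0\rp{n-1},z]=\frac{f(x)}{x^n}\cdot\frac x{x-z},\qquad\frac{f(x)}{x^n}\gtrsim\omega(x).
$$
Take $x=2^{-j}$ and $z=-2^{-k}$ with $1\le j,k\le N$. The matrix $x/(x-z)=(1+2^{j-k})^{-1}$ differs from $\boldsymbol1_{k>j}$ by a Toeplitz matrix with exponentially decaying entries. So its multiplier norm is of order $\log N$. Hence $\omega(2^{-N})\log N\lesssim1$.
\end{proof}

By \eqref{cpt}, a compactly supported $f\in W$ belongs to $\ROL^{(n)}$ if and only if $(x+\ri)^nf\in\OL^{(n)}$. So Theorem \ref{loglog} also holds with $\ROL^{(n)}$ in place of $\OL^{(n)}$.

\end{document}
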